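\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf Representation of $\cF$-Consistent Nonlinear Expectations without Domination or Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on a Brownian filtration, every strictly monotone and translation invariant nonlinear expectation that is consistent at stopping times solves a backward SDE. No domination, growth or convexity condition is imposed, and no form of the monotone or bounded convergence theorem is assumed. The generator is unique, and it is automatically continuous and of at most quadratic growth. For quadratic nonlinear expectations that are consistent at stopping times but not strictly monotone, we give a necessary and sufficient condition for a generator to exist. Examples show that neither strict monotonicity nor the stopping times can simply be dropped, even under linear growth. Finally, in the strictly monotone case the equation has a unique bounded solution if the generator depends on $z$ alone, and may have several if it depends on $(t,z)$.
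\end{abstract}

\noindent{\bf Keywords:} backward SDEs, $g$-expectation, $\cF$-consistent nonlinear expectations, optional sampling, semimartingales, representation theorem.

\section{Introduction}

This paper concerns the question of Coquet, Hu, M\'emin and Peng \cite{CHMP} whether every sufficiently regular filtration-consistent nonlinear expectation $\cE$ is a $g$-expectation. In the translation invariant case one asks for a single function $g$ such that, for every $\xi$, the process $Y_t=\cE_t[\xi]$ solves the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg(s,Z_s)\,ds-\int_t^TZ_s\,dB_s,\qquad t\in[0,T].
\end{equation}

The answer in \cite{CHMP} is positive if $\cE[\xi]-\cE[\eta]$ is dominated by the $\mu|z|$-expectation of $\xi-\eta$. Hu, Ma, Peng and Yao \cite{HMPY} considered \emph{quadratic} nonlinear expectations, those lying between two quadratic $g$-expectations. Their Theorem 6.3 gives a deterministic, locally Lipschitz generator. It assumes three domination conditions ($L^p$, $L^\infty$ and one-sided) and three further hypotheses, (H4)--(H6), which include independence of increments. Zheng and Li \cite{ZL} treated domination by a modulus of continuity. Zheng \cite{Z1} obtained locally Lipschitz generators from independent increments and convergence assumptions. In the convex case, whose penalty function was described by Delbaen, Peng and Rosazza Gianin \cite{DPR}, Zheng \cite{Z2} showed that a two-sided quadratic bound is enough; see also Ferrari, Laeven, Rosazza Gianin and Zullino \cite{FLRZ}. In all these works the hypotheses provide a way to pass to the limit under $\cE$ along sequences that do not converge uniformly.

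We show that no hypothesis of this kind is needed. Our main result, Theorem \ref{main}, contains the following statement.
\begin{quote}\it
Every strictly monotone, translation invariant nonlinear expectation on $L^\infty$ that is consistent at stopping times satisfies \eqref{bsde} for a unique generator $g$. This generator is continuous in $z$ and grows at most quadratically.
\end{quote}
The generator may be random, and its growth is described by \eqref{growth}. The two-sided quadratic bound is not assumed, nor is any regularity of $t\mapsto\cE_t[\xi]$. The hypotheses of \cite{HMPY} imply ours, and their theorem is recovered in Corollary \ref{cor}. The result also covers expectations for which the bounded convergence theorem is false (Example \ref{exC}).

One may hope for more, namely that \emph{every} translation invariant quadratic nonlinear expectation is a $g$-expectation, as in the convex case. We disprove this in two ways. Example \ref{exB} is a strictly monotone expectation on $L^2$, consistent at deterministic times, which lies between two Lipschitz $g$-expectations and satisfies (H4)--(H6), but has no generator. Example \ref{exA} is consistent at stopping times, is not strictly monotone, and has no generator either. What remains true without strict monotonicity is that $\cE$ is described by a differential inclusion (Theorem \ref{incl}). The inclusion is an equation if and only if no difference of two $\cE$-martingales is nondecreasing without being constant.

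We also ask when \eqref{bsde} determines $\cE$. For a strictly monotone $\cE$ with stationary independent increments, uniqueness of bounded solutions is automatic (Theorem \ref{uniq}), although no Lipschitz condition is available. For deterministic generators depending on time it can fail (Example \ref{exC}). As in \cite{HMPY}, translation invariance is assumed throughout. It cannot be removed from the statement above (Remark \ref{needed}), and we do not know whether it can be replaced by the two-sided quadratic bound.

The proof does not use the nonlinear Doob--Meyer decomposition. By Egorov's argument, continuous processes that converge uniformly in probability have a subsequence that converges in $L^\infty$ after stopping. Limits in $L^\infty$ always pass under $\cE$, so local $\cE$-martingales form a closed set even when $\cE$ is discontinuous. The remaining estimates come from no-arbitrage arguments. Three ingredients have well-known sources. Gluing of $\cE$-martingales is used in \cite{CHMP,HMPY}. The proof of the semimartingale property adapts ideas of Delbaen and Schachermayer \cite{DS} and of Beiglb\"ock, Schachermayer and Veliyev \cite{BSV} to strategies with values $0$ and $1$. The passage from a decomposable set of processes to a random closed set follows Hiai and Umegaki \cite{HU}.

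Section 2 collects the tools. Section 3 contains the definitions and the examples. Section 4 proves the continuity of paths and the closedness property, and Section 5 shows that $\cE$-martingales are It\^o processes. The representation and uniqueness theorems are proved in Section 6.

\section{Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion, $(\cF_t)_{t\ge0}$ its augmented natural filtration, and $T>0$. We write $L^\infty=L^\infty(\cF_T)$, $\cT$ for the set of stopping times with values in $[0,T]$, and $e_1$ for the first coordinate vector. ``A.e.'' refers to $dt\times dP$. A function of $(t,\omega,x)$ is called measurable if it is measurable for the product of the predictable and Borel $\sigma$-fields.

Every local martingale is a stochastic integral of $B$, hence continuous. Consequently every stopping time $\rho$, finite or not, is \emph{announced}: there are stopping times $\rho_n\uparrow\rho$ with $\rho_n<\rho$ on $\{\rho>0\}$.

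A predictable pair $(Z,h)$ with values in $\R^d\times\R$ is \emph{admissible} if $\int_0^T(|Z_t|^2+|h_t|)\,dt<\infty$ a.s. An \emph{It\^o process with coefficients} $(Z,h)$ is a process
\[
Y_t=Y_0-\int_0^th_s\,ds+\int_0^tZ_s\,dB_s
\]
with $(Z,h)$ admissible. A bounded solution of \eqref{bsde} is a bounded It\^o process with $Y_T=\xi$ and $h_t=g(t,Z_t)$ a.e.

\medskip\noindent{\bf Quadratic $g$-expectations.}
Call a measurable function $f(t,\omega,z)$ \emph{standard} if, for some constant $\ell$,
\[
f(t,0)=0,\qquad |f(t,z)-f(t,z')|\le\ell(1+|z|+|z'|)|z-z'|.
\]
We use the following known facts; see \cite{Ko}, \cite{HIM} and \cite[Section 2]{HMPY}.
\begin{itemize}
\item[(Q1)] If $Y$ is a bounded It\^o process with $|h|\le C(1+|Z|^2)$, then
$\|Z\|_{BMO}^2=\sup_{\tau\in\cT}\|E[\int_\tau^T|Z_t|^2dt\,|\cF_\tau]\|_\infty$
is bounded in terms of $C$, $T$ and $\|Y\|_\infty$.
\item[(Q2)] For standard $f$ and $\xi\in L^\infty$, the BSDE with generator $f$ has a unique bounded solution $\cE^f_t[\xi]$. For $\tau\in\cT$, the map $\cE^f_\tau$ commutes with bounded monotone limits.
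\item[(Q3)] If $f$ is standard and $Y$ is as in (Q1), with $h\ge f(t,Z)$ and $Y_T\ge\xi$, then $Y\ge\cE^f[\xi]$. Equality at time $0$ forces $h=f(t,Z)$ and $Y_T=\xi$. The same holds with all inequalities reversed.
\end{itemize}
The last fact is obtained by linearizing $f$ and applying Girsanov's theorem with a BMO kernel.

\medskip\noindent{\bf Families indexed by stopping times.}
As in \cite{DL}, a \emph{system} is a family $(X_\tau)_{\tau\in\cT}$ such that $X_\tau$ is $\cF_\tau$-measurable and $X_\sigma=X_\tau$ on $\{\sigma=\tau\}$. We set $X^\sigma_\tau=X_{\sigma\wedge\tau}$. For $\sigma\le\sigma'$ in $\cT$, let $\inf_{[\sigma,\sigma']}X$ be the essential infimum of $X_\tau$ over stopping times $\sigma\le\tau\le\sigma'$, and define $\sup_{[\sigma,\sigma']}X$ likewise.

\begin{lem}\label{debut}
Let $X$ be a system, $\sigma\le\sigma'$, and let $a$ be $\cF_\sigma$-measurable. There are a stopping time $\rho\ge\sigma$, with values in $[0,T]\cup\{\infty\}$, and stopping times $\tau_k\le\sigma'$ decreasing to $\rho\wedge\sigma'$, such that:
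\begin{itemize}
\item[(i)] $\{\rho<\infty\}=\{\inf_{[\sigma,\sigma']}X<a\}$, and on this event $X_{\tau_k}<a$ for all large $k$;
\item[(ii)] $X_\tau\ge a$ on $\{\sigma\le\tau\le\sigma',\ \tau<\rho\}$, for every $\tau\in\cT$.
\end{itemize}
\end{lem}

\begin{proof}
For $\sigma\le\tau\le\sigma'$ let $\hat\tau=\tau$ on $\{X_\tau<a\}$ and $\hat\tau=\infty$ elsewhere. The essential infimum $\rho$ of these stopping times is the infimum of a countable subfamily. Take for $\tau_k$ the minimum of $\sigma'$ and the first $k$ members of that subfamily.
\end{proof}

\noindent{\bf Two classical theorems.}
By the Bichteler--Dellacherie theorem \cite[Chapter III]{Pr}, a continuous adapted process $Y$ is a semimartingale if the integrals $\int_0^TH\,dY$, for $H$ simple predictable with $|H|\le1$, are bounded in probability.

The measurable selection theorem \cite[Chapter III]{CV} is used as follows. If a measurable set $D\subset[0,T]\times\Omega\times\R^d$ has a non-null projection on $[0,T]\times\Omega$, then there is a bounded predictable $Z$ with $(t,\omega,Z_t(\omega))\in D$ on a non-null set.

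\section{Optional $\cF$-Expectations}

Consider maps $\cE_\tau:L^\infty\to L^\infty(\cF_\tau)$ and the following axioms.
\begin{itemize}
\item[(A1)] $\cE_\tau[\xi]\ge\cE_\tau[\eta]$ if $\xi\ge\eta$.
\item[(A2)] $\cE_\tau[\xi]=\xi$ if $\xi\in L^\infty(\cF_\tau)$.
\item[(A3)] $\cE_\sigma[\cE_\tau[\xi]]=\cE_\sigma[\xi]$ if $\sigma\le\tau$.
\item[(A4)] $\cE_\tau[\one_A\xi]=\one_A\cE_\tau[\xi]$ if $A\in\cF_\tau$.
\item[(A5)] $\cE_\tau[\xi+\eta]=\cE_\tau[\xi]+\eta$ if $\eta\in L^\infty(\cF_\tau)$.
\end{itemize}

\begin{defn}
A family satisfying (A1)--(A5) is an \emph{$\cF$-expectation} if it is indexed by $[0,T]$, and an \emph{optional $\cF$-expectation} if it is indexed by $\cT$. The families $(\cE_\tau[\xi])_\tau$, $\xi\in L^\infty$, are the \emph{$\cE$-martingales}. We call $\cE$
\begin{itemize}
\item \emph{strictly monotone} if $\xi\ge\eta$ and $\cE_0[\xi]=\cE_0[\eta]$ imply $\xi=\eta$;
\item \emph{quadratic} if $\cE^{g_1}_t\le\cE_t\le\cE^{g_2}_t$ for all $t$, for some standard $g_1,g_2$;
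\item \emph{relevant} if $\cE_0[-c\one_A]<0<\cE_0[c\one_A]$ whenever $c>0$, $A\in\cF_T$ and $P(A)>0$.
\end{itemize}
A \emph{generator} of $\cE$ is a measurable function $g(t,\omega,y,z)$ such that every $\cE$-martingale is given by an It\^o process $Y$ with $h_t=g(t,Y_t,Z_t)$ a.e.
\end{defn}

Strict monotonicity is part of the definition of a nonlinear expectation in \cite{CHMP}. Strictly monotone expectations are relevant, and by (Q3) so are quadratic ones.

\begin{rem}\label{os}
Suppose that an $\cF$-expectation obeys the optional sampling theorem: each $\cE_\cdot[\xi]$ has a right-continuous version $Y$ with $\cE_t[Y_\tau]=Y_{t\wedge\tau}$ for $\tau\in\cT$. Then $\cE_\tau[\xi]=Y_\tau$ defines an optional $\cF$-expectation. Indeed, (A1) and (A3) are immediate. The identities in (A2), (A4) and (A5) hold with $\cE_t$ in place of $\cE_\tau$ on $\{\tau\le t\}$, and right-continuity gives them at $\tau$.

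The expectations of \cite[Section 6]{HMPY} obey the optional sampling theorem, by Proposition 4.1 and Theorem 4.3 there. They are also strictly monotone, because one-sided domination gives $\cE_0[\xi+\eta]-\cE_0[\xi]\le\frac1{2\alpha}\log E^Q[e^{2\alpha\eta}]$ for some $\alpha>0$ and $Q\sim P$.
\end{rem}

The hypotheses (H4)--(H6) of \cite{HMPY} concern a larger domain containing the variables $zB_u$. There (H5) extends (A5) to shifts by $zB_{s\wedge\tau}$, and (H6) says that $\cE_s[z(B_u-B_s)]$ is deterministic. Together they give
\begin{equation}\label{H56}
\cE_s[zB_u]=zB_s+\cE_0[z(B_u-B_s)],\qquad s\le u\le T.
\end{equation}
We read (H4) at every maturity $u$, as it is used in the proof of \cite[Lemma 6.2]{HMPY}:
\begin{equation}\label{H4}
\cE_s[zB_u]-\cE_s[z'B_u]\le(z-z')B_s+\mu(1+|z|+|z'|)|z-z'|(u-s).
\end{equation}

The examples rest on two simple lemmas.

\begin{lem}\label{nec}
If an $\cF$-expectation has a generator, then the coefficients of any two $\cE$-martingales satisfy $h=h'$ a.e.\ on $\{Z=Z'\}$.
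\end{lem}

\begin{proof}
For each constant $c$, the process $Y+c$ is an $\cE$-martingale with the same coefficients as $Y$. By Fubini's theorem, for a.e.\ $(t,\omega)$ we have $g(t,y,Z_t)=h_t$ for almost every $y$. The same is true of $(Z',h')$.
\end{proof}

\begin{lem}\label{monlim}
Let $g_1\le f_n\le g_2$ be standard, with $f_n$ monotone in $n$. Then $\cE_\tau=\lim_n\cE^{f_n}_\tau$ is a quadratic optional $\cF$-expectation.
\end{lem}

\begin{proof}
The limit is monotone by (Q3), and only (A3) needs proof. If $f_n$ increases, (Q2) gives
\[
\cE_\sigma[\cE_\tau[\xi]]=\sup_{n,m}\cE^{f_n}_\sigma[\cE^{f_m}_\tau[\xi]]=\sup_n\cE^{f_n}_\sigma[\cE^{f_n}_\tau[\xi]]=\cE_\sigma[\xi].
\]
The decreasing case is the same.
\end{proof}

Below, $\rho_a$ is the exit time of $B^1$ from $(-a,a)$, and $M_t=B^1_{t\wedge\rho_1}$.

\begin{eg}[Quadratic and optional, with no generator]\label{exA}
The functions $f_n(z)=-(1-n|z-e_1|)^+$ increase with $n\ge1$, and $-|z|\le f_n\le0$. Let $\cE$ be given by Lemma \ref{monlim}. Both $M_t+t\wedge\rho_1$ and $(1+1/n)M_t$ solve the BSDE with generator $f_n$. The second fact implies $|\cE^{f_n}_\tau[M_T]-M_\tau|\le2/n$. Hence $M_t+t\wedge\rho_1$ and $M_t$ are both $\cE$-martingales. By Lemma \ref{nec}, $\cE$ has no generator.
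\end{eg}

\begin{eg}[Quadratic and strictly monotone, with no generator]\label{exB}
We imitate a BSDE with jumps, replacing the jump by the largest move that $Y$ could make in an instant. For $\zeta\in L^2(\cF_T)$ put
\[
S_s\zeta=\sup\{q\in\mathbb Q:\ P(\zeta>q\,|\cF_s)>0\},
\]
using continuous versions of the martingales. This is a predictable version of the conditional essential supremum. For $s<T$ let $t_n(s)$ be the least multiple of $2^{-n}T$ exceeding $s$. For a square integrable continuous adapted process $U$, set $J_sU=\limsup_nS_sU_{t_n(s)}\in[-\infty,\infty]$. With $\phi(z)=|z|^2/(1+|z|^2)$ and $\psi(x)=x^+\wedge1$, consider
\begin{equation}\label{jump}
Y_t=\xi+\int_t^T\phi(Z_s)\,\psi(J_sY-Y_s)\,ds-\int_t^TZ_s\,dB_s,\qquad\xi\in L^2(\cF_T),
\end{equation}
in the usual class of square integrable solutions.

Let $\Phi_\xi(U)$ solve the BSDE with terminal value $\xi$ and Lipschitz generator $\phi(z)\psi(J_sU-y)$. Then $0\le\Phi_\xi(U)_t-E[\xi|\cF_t]\le T$. Suppose that $\xi\le\xi'$ and that $U_s\le U'_s+c(s)$ on $[t_0,T]$, where $c\ge0$ is continuous and deterministic. Then $J_sU\le J_sU'+c(s)$ there, and the comparison theorem for Lipschitz BSDEs \cite{EPQ} gives
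\[
\Phi_\xi(U)_t\le\Phi_{\xi'}(U')_t+\int_t^Tc(s)\,ds,\qquad t\in[t_0,T].
\]
Starting from $c=T$ and iterating produces the bounds $T(T-t)^n/n!$. Thus the iterates of $\Phi_\xi$, started from $E[\xi|\cF_\cdot]$, converge uniformly to a solution of \eqref{jump}. The same bounds show that solutions on any interval $[t_0,T]$ are ordered like their terminal values, and in particular are unique.

Put $\cE_t[\xi]=Y_t$. Since $\phi(0)=0$ and $J_sY$ depends only on $Y$ immediately after $s$, the stopped process $Y^t$ solves \eqref{jump} with terminal value $Y_t$. For $A\in\cF_t$ and $\eta\in L^2(\cF_t)$, the process $\one_AY+\eta$ solves it on $[t,T]$ with terminal value $\one_A\xi+\eta$. So (A1)--(A5) hold on $L^2$ at deterministic times. If $\xi\le\xi'$ then $JY\le JY'$, and the strict comparison theorem of \cite{EPQ} shows that $\cE$ is strictly monotone. Also $E[\xi|\cF_t]\le\cE_t[\xi]\le\cE^\phi_t[\xi]$. As $S_s(zB_t)=\infty$ for $z\ne0$ and $t>s$, we have
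\[
\cE_s[zB_u]=zB_s+\phi(z)(u-s).
\]
Hence (H4)--(H6) hold.

Now let $0<a\le1/2$ and
\[
Y^a_t=B^1_{t\wedge\rho_a}-\frac12\int_0^{t\wedge\rho_a}(a-B^1_s)\,ds .
\]
On $\{s<\rho_a\}$ we have $S_sB^1_{t\wedge\rho_a}=a$ for all $t>s$, and so $J_sY^a-Y^a_s=a-B^1_s\in(0,1)$. Thus $Y^a$ solves \eqref{jump} and is a bounded $\cE$-martingale. Before $\rho_{1/4}$, the processes $Y^{1/4}$ and $Y^{1/2}$ have the same $Z$ and different drifts. By Lemma \ref{nec}, $\cE$ has no generator. In particular, the domination conditions cannot just be deleted from \cite[Theorem 6.3]{HMPY}, nor replaced by a two-sided bound in \cite{CHMP}.
\end{eg}

\begin{eg}[Quadratic, optional and strictly monotone, but discontinuous]\label{exC}
Take $T=1$, let $v_t=(1-t)^{-1/2}e_1$, and set
\[
g(t,z)=|z|^2\min\{1,\,11|z-v_t|\}.
\]
Let $T_n=1-1/n$. Put $f_n=g$ for $t\le T_n$ and $f_n=|z|^2$ for $t>T_n$. These functions are standard and decrease with $n$. Let $\cE$ be given by Lemma \ref{monlim}. It coincides with $\cE^{f_n}$ on $L^\infty(\cF_{T_n})$. Moreover $\cE_t[\xi]\to\xi$ as $t\uparrow1$, because $\cE_t[\xi]$ lies between $E[\xi|\cF_t]$ and $\frac12\log E[e^{2\xi}|\cF_t]$. Applying (Q3) and (Q1) on $[0,T_n]$ and letting $n\to\infty$, we see that $\cE$ is strictly monotone and has the deterministic generator $g$.

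The process $W_t=\int_0^tv_s\,dB_s$ leaves $(-1,1)$ at a time $\rho<1$. Put $\xi=W_\rho$. Since $g(t,v_t)=g(t,0)=0$, the process $W^\rho$ solves \eqref{bsde}, and $\cE_0[W_{\rho\wedge T_n}]=0$ for every $n$. Now consider
\[
V_t=W_t+\frac{1-W_t^4}{24}-\frac{1-t}{48},
\]
stopped at $\rho$. Before $\rho$ its coefficients satisfy $Z=(1-W^3/6)v$ and
\[
(1-t)\big(g(t,Z_t)-h_t\big)\ge\frac12\min\Big\{1,\frac{11|W_t|^3}{6\sqrt{1-t}}\Big\}-\frac{W_t^2}4+\frac{1-t}{48}\ge0.
\]
Indeed, the first term is at least $W_t^2/4$ if $11|W_t|\ge3\sqrt{1-t}$, and otherwise the last term is. Since $V_\rho\le\xi$ and $g\le f_n$, (Q3) gives $\cE_0[\xi]\ge V_0=1/48$. So \eqref{bsde} has two bounded solutions, and $\cE_0$ is discontinuous along the bounded sequence $W_{\rho\wedge T_n}\to\xi$.
\end{eg}

\begin{rem}\label{needed}
Without relevance, or without (A5), $\cE$-martingales need not be It\^o processes. The conditional essential supremum is an optional $\cF$-expectation, and $\one_{\{t<\rho_1\}}$ is one of its martingales. For $u(y)=y+y^+$, the family $u^{-1}(E[u(\xi)|\cF_\tau])$ is strictly monotone and satisfies (A1)--(A4), and the drift of its martingale $u^{-1}(M)$ is a multiple of a local time.
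\end{rem}

\section{Properties of Optional $\cF$-Expectations}

From now on $\cE$ is a \emph{relevant optional $\cF$-expectation}. So is $\xi\mapsto-\cE[-\xi]$, and ``by symmetry'' refers to this fact. By (A1) and (A5),
\begin{equation}\label{contr}
\|\cE_\tau[\xi]-\cE_\tau[\eta]\|_\infty\le\|\xi-\eta\|_\infty .
\end{equation}

\begin{lem}\label{paste}
Every $\cE$-martingale is a system. If $Y,Y'$ are $\cE$-martingales and $\sigma\in\cT$, then $Y^\sigma+Y'-(Y')^\sigma$ is an $\cE$-martingale.
\end{lem}

\begin{proof}
The event $A=\{\sigma=\tau\}$ and the variable $\one_AY_\tau$ are $\cF_{\sigma\wedge\tau}$-measurable. By (A2)--(A4), $\one_AY_{\sigma\wedge\tau}=\cE_{\sigma\wedge\tau}[\one_AY_\tau]=\one_AY_\tau$. The same holds for $\sigma$, so $Y$ is a system.

Let $X=Y^\sigma+Y'-(Y')^\sigma$. The identity $\cE_\tau[X_T]=X_\tau$ holds for $\tau\ge\sigma$ by (A5), and then for $\tau\le\sigma$ by (A3). Both sides are systems, so it holds for all $\tau$.
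\end{proof}

Thus one may switch finitely often between $\cE$-martingales, including the zero martingale. The next lemma excludes a free lunch with vanishing risk, provided that the gain occurs on a fixed event.

\begin{lem}\label{nfl}
Let $X^n$ be $\cE$-martingales with $X^n_0=0$ and $\inf_{[0,T]}X^n\to0$ in probability. If $c>0$, $G\in\cF_T$ and $P(G\cap\{X^n_T<c\})\to0$, then $P(G)=0$.
\end{lem}

\begin{proof}
Suppose that $p=P(G)>0$. Passing to a subsequence, assume that
\[
P\big(\textstyle\inf_{[0,T]}X^n<-1/n\big)+P\big(G\cap\{X^n_T<c\}\big)\le p2^{-n-2},\qquad n\ge1 .
\]
Let $\rho_n$ be given by Lemma \ref{debut} for $X^n$ on $[0,T]$, with $a=-1/n$. Announcing $\rho_n$, we find $\tau_n\in\cT$ such that $\tau_n\le\rho_n$, with strict inequality on $\{\rho_n>0\}$, and $P(\rho_n=\infty,\tau_n<T)\le p2^{-n-2}$. Then $X^n_{\tau_n}\ge-1/n$ a.s. The event
\[
A=G\cap\bigcap_n\{\tau_n=T,\ X^n_T\ge c\}
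\]
has probability at least $p/2$. For every $n$ we have $0=\cE_0[X^n_{\tau_n}]\ge\cE_0[c\one_A]-1/n$, which contradicts relevance.
\end{proof}

\begin{prop}\label{cont}
For every $\cE$-martingale $Y$ there is a continuous adapted process whose value at each $\tau\in\cT$ is $Y_\tau$.
\end{prop}

\begin{proof}
\emph{Step 1: if $\rho_n\uparrow\rho$ in $\cT$, then $Y_{\rho_n}\to Y_\rho$ a.s.}
The variables $I_n=\inf_{[\rho_n,\rho]}Y$ increase to a bounded $\cF_\rho$-measurable limit $I$. Since ordinary martingales are continuous, $a_n=E[I|\cF_{\rho_n}]\to I$. Choose $\eps_n\to0$ with $P(I<a_n+\eps_n)\to1$. Lemma \ref{debut} gives $\rho_n\le\sigma_n\le\rho$ with $P(Y_{\sigma_n}<a_n+\eps_n)\to1$. As $Y_{\sigma_n}\ge I_n$, we get $Y_{\sigma_n}\to I$ in probability.

The $\cE$-martingales $X^n=Y^\rho-Y^{\sigma_n}$ satisfy, in probability,
\[
0\ge\textstyle\inf_{[0,T]}X^n\ge I_n-Y_{\sigma_n}\to0,\qquad X^n_T\to Y_\rho-I .
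\]
Lemma \ref{nfl} with $G=\{Y_\rho-I>2c\}$, for every $c>0$, shows that $Y_\rho\le I\le\liminf Y_{\rho_n}$. By symmetry, $\limsup Y_{\rho_n}\le Y_\rho$.

\emph{Step 2: if $\theta_k\downarrow\rho$ in $\cT$, then $Y_{\theta_k}\to Y_\rho$ a.s.}
Now put $\rho_n=(\rho+1/n)\wedge T$. Let $I$ and $S$ be the monotone limits of $I_n=\inf_{[\rho,\rho_n]}Y$ and of $\sup_{[\rho,\rho_n]}Y$. They are $\cF_\rho$-measurable, and $I\le Y_\rho\le S$. It suffices to show that $I=Y_\rho=S$, and by symmetry that $S=Y_\rho$.

Lemma \ref{debut} gives stopping times $\sigma_n,\tau_n$ between $\rho$ and $\rho_n$ with $Y_{\sigma_n}\to I$ and $Y_{\tau_n}\to S$ in probability. For $G=\{S-Y_\rho>2c\}$ we then have $P(G\cap\{\tau_n=\rho\})\to0$. Choose $m(n)\ge n$ with $P(\rho<\tau_n<\rho_{m(n)})\le1/n$, and set $\sigma'_n=\sigma_{m(n)}$. Then $P(G\cap\{\tau_n<\sigma'_n\})\to0$.

The $\cE$-martingales $X^n=Y^{\sigma'_n\vee\tau_n}-Y^{\sigma'_n}$ satisfy $\inf_{[0,T]}X^n\ge I_n-Y_{\sigma'_n}\to0$. On $G$ they satisfy $X^n_T\to S-I>2c$. Both limits are in probability, so Lemma \ref{nfl} gives $P(G)=0$.

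\emph{Step 3: construction of the process.}
Fix $\eps>0$ and put $\sigma_0=0$. Given $\sigma_k$, apply Lemma \ref{debut} to $-|Y-Y^{\sigma_k}|$ on $[\sigma_k,T]$ with $a=-\eps$, and put $\sigma_{k+1}=\rho\wedge T$. By Step 2, $|Y_{\sigma_{k+1}}-Y_{\sigma_k}|\ge\eps$ on $\{\sigma_{k+1}<T\}$. By Step 1 the sequence $Y_{\sigma_k}$ converges, so a.s.\ $\sigma_k=T$ for large $k$.

Consider the c\`adl\`ag step process equal to $Y_{\sigma_k}$ on $[\sigma_k,\sigma_{k+1})$ and to $Y_T$ at $T$. At every $\tau\in\cT$ it is within $\eps$ of $Y_\tau$. As $\eps\to0$ these processes therefore converge uniformly to a c\`adl\`ag process with values $Y_\tau$. Its jumps are exhausted by stopping times, all of which are announced. By Step 1 it has no jumps.
\end{proof}

We identify $\cE$-martingales with their continuous versions.

\begin{defn}
A continuous adapted process $Y$ is a \emph{local $\cE$-martingale} if for each $\eps>0$ there is $\tau\in\cT$ with $P(\tau<T)\le\eps$ such that $Y^\tau$ is an $\cE$-martingale. We say that $\tau$ \emph{reduces} $Y$, and write $\cL$ for the set of local $\cE$-martingales.
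\end{defn}

The following proposition takes the place of all domination and convergence assumptions.

\begin{prop}\label{closed}
If $Y^n\in\cL$ and $\sup_t|Y^n_t-Y_t|\to0$ in probability, then $Y\in\cL$.
\end{prop}

\begin{proof}
Let $0<\eps<1$. Passing to a subsequence, assume that $P(\sup_t|Y^n_t-Y_t|\ge1/n)\le\eps2^{-n}$. In particular, the constant $|Y^n_0-Y_0|$ is less than $1/n$. Let $\sigma_n$ reduce $Y^n$, with $P(\sigma_n<T)\le\eps2^{-n}$, and put
\[
\tau=\inf_n\Big(\sigma_n\wedge\inf\{t:|Y^n_t-Y_t|\ge1/n\}\Big).
\]
Then $P(\tau<T)\le2\eps$. Each $(Y^n)^\tau$ is an $\cE$-martingale, and $|(Y^n)^\tau-Y^\tau|\le1/n$. By \eqref{contr}, $Y^\tau$ is an $\cE$-martingale.
\end{proof}

\section{Semimartingale Decomposition of $\cE$-Martingales}

\begin{prop}\label{semi}
Every $\cE$-martingale is a semimartingale.
\end{prop}

\begin{proof}
Let $Y$ be an $\cE$-martingale with $|Y|\le K$, and suppose that it is not a semimartingale. Then there are $p>0$ and simple predictable $H^n$ with $|H^n|\le1$ such that the events $G_n=\{|\int_0^TH^n\,dY|\ge2^n\}$ have probability at least $p$. So $G=\limsup G_n$ has $P(G)\ge p$. We construct a free lunch on $G$.

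Fix an integer $\beta\ge1$ and put $\lambda=8\beta$. Consider any grid of stopping times $0=\sigma_0\le\dots\le\sigma_J\le T$ such that $|Y_t-Y_{\sigma_{k-1}}|\le1/\lambda$ on $[\sigma_{k-1},\sigma_k]$. Write $\Delta_k=Y_{\sigma_k}-Y_{\sigma_{k-1}}$ and
\[
m_k=E[\Delta_k|\cF_{\sigma_{k-1}}],\qquad v_k=E[\Delta_k^2|\cF_{\sigma_{k-1}}],\qquad w_k=m_k\one_{\{m_k>\beta v_k\}} .
\]
Put $W_k=w_1+\dots+w_k$ and $\chi_k=\one_{\{W_{k-1}<1\}}$. Then $0\le w_k\le1$, $m_k^+\le\beta v_k+w_k$, and $\sum\chi_kw_k\le2$.

Since $e^{-x}\ge1-x+x^2/4$ for $|x|\le1$,
\[
E[e^{-\lambda\Delta_k}-1\,|\cF_{\sigma_{k-1}}]\ge8\beta^2v_k-\lambda w_k .
\]
Multiply by $\chi_ke^{-\lambda Y_{\sigma_{k-1}}}$, sum over $k$, and take expectations. The left side telescopes, because $\chi_k$ is nonincreasing in $k$. We obtain
\[
8\beta^2e^{-\lambda K}E\sum\chi_kv_k\le(1+2\lambda)e^{\lambda K}.
\]
Furthermore,
\[
E\sum\chi_k|m_k|=2E\sum\chi_km_k^+-E\sum\chi_k\Delta_k\le2\beta E\sum\chi_kv_k+4+2K.
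\]
Splitting $\Delta_k$ into $m_k$ and a martingale difference, we find a constant $C_\beta$, independent of the grid, such that
\begin{equation}\label{gridbound}
E\Big|\sum\chi_kH_k\Delta_k\Big|\le C_\beta
\end{equation}
whenever $H_k$ is $\cF_{\sigma_{k-1}}$-measurable and $|H_k|\le1$.

Choose $N$ with $C_\beta2^{1-N}\le1/\beta$, and then $N'$ with $P(G\setminus\bigcup_{n=N}^{N'}G_n)\le1/\beta$. As $Y$ is continuous, there is a grid as above with $P(\sigma_J<T)\le1/\beta$, on whose intervals $(\sigma_{k-1},\sigma_k]$ each of $H^N,\dots,H^{N'}$ takes a single $\cF_{\sigma_{k-1}}$-measurable value. On $\{\sigma_J=T,\ W_J<1\}$ all the $\chi_k$ equal $1$. By \eqref{gridbound}, the intersection of this event with $G_n$ has probability at most $C_\beta2^{-n}$ for $N\le n\le N'$. Hence
\begin{equation}\label{onG}
P(G\cap\{W_J<1\})\le3/\beta .
\end{equation}

By Lemma \ref{paste}, the process
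\[
X^\beta=\sum_{k=1}^J\chi_k\one_{\{m_k>\beta v_k\}}\,(Y^{\sigma_k}-Y^{\sigma_{k-1}})
\]
is an $\cE$-martingale. We have $X^\beta_{\sigma_k}=\sum_{j\le k}\chi_jw_j+R_k$, where $R$ is a discrete martingale with
\[
ER_J^2\le\beta^{-1}E\sum\chi_kw_k\le2/\beta .
\]
Thus $\inf_tX^\beta_t\ge-1/\lambda-\max_k|R_k|$, which tends to $0$ in probability as $\beta\to\infty$. Also $X^\beta_T\ge1-|R_J|$ on $\{W_J\ge1\}$. By \eqref{onG}, Lemma \ref{nfl} applies with $c=1/2$ and gives $P(G)=0$, a contradiction.
\end{proof}

\begin{thm}\label{ito}
\begin{itemize}
\item[(i)] If $Y,Y'\in\cL$ and $H$ is a predictable set, then $\int\one_H\,dY+\int\one_{H^c}\,dY'\in\cL$.
\item[(ii)] Every nondecreasing or nonincreasing element of $\cL$ is constant.
\item[(iii)] Every element of $\cL$ is an It\^o process.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{semi} and localization, the elements of $\cL$ are semimartingales. Lemma \ref{paste} gives (i) when $H$ is a finite union of sets $(s,t]\times A$ with $A\in\cF_s$. The sets $H$ for which (i) holds form a monotone class, by Proposition \ref{closed} and dominated convergence for stochastic integrals. This proves (i).

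If $Y\in\cL$ is monotone and $\tau$ reduces it, then $Y_\tau-Y_0$ has one sign and $\cE_0[Y_\tau-Y_0]=0$. Relevance gives $Y_\tau=Y_0$, and (ii) follows.

For (iii), write $Y=Y_0+\int Z\,dB+A$, with $A$ continuous and of finite variation. Let $dK=dt+|dA|$, and write $dt=\alpha\,dK$ and $dA=\gamma\,dK$ with $\alpha,\gamma$ predictable. For $H=\{\alpha=0,\gamma>0\}$, the process $\int\one_H\,dY=\int\one_H\,dA$ is nondecreasing and belongs to $\cL$, so it vanishes. The same argument applies to $\{\alpha=0,\gamma<0\}$. Hence $A$ is absolutely continuous.
\end{proof}

\section{The Representation Theorem}

Let $\cS$ be the set of coefficients $(Z,h)$ of the elements of $\cL$. It contains $(0,0)$, and by Theorem \ref{ito} it is stable under pasting along finite predictable partitions. The space of predictable processes is separable for convergence in measure. Fix a sequence $(Z^i,h^i)_{i\ge1}$ in $\cS$ that is dense in this sense, with $(Z^1,h^1)=(0,0)$. Let
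\[
\Gamma(t,\omega)=\text{closure of }\{(Z^i_t(\omega),h^i_t(\omega)):i\ge1\}\subset\R^d\times\R .
\]

\begin{lem}\label{sel}
An admissible pair belongs to $\cS$ if and only if it takes values in $\Gamma$ a.e.
\end{lem}

\begin{proof}
An element of $\cS$ is the a.e.\ limit of a sequence chosen among the $(Z^i,h^i)$, so it takes values in $\Gamma$.

Conversely, let $(Z,h)$ be admissible with values in $\Gamma$. Let $H_{n,i}$ be the set on which $i$ is the first index with $|(Z^i,h^i)-(Z,h)|\le1/n$. The pairs $\sum_{i\le m}\one_{H_{n,i}}(Z^i,h^i)$ belong to $\cS$, and their components are bounded by $|Z|+1$ and $|h|+1$. Let $m\to\infty$ and then $n\to\infty$, using dominated convergence and Proposition \ref{closed}.
\end{proof}

For integers $\beta\ge1$ put
\[
a^\beta_t=\sup_i\big(|h^i_t|-\beta|Z^i_t|^2\big)\in[0,\infty].
\]
Thus $|h|\le a^\beta_t+\beta|z|^2$ for all $(z,h)\in\Gamma(t,\omega)$. The next lemma is the source of the quadratic growth.

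\begin{lem}\label{quad}
As $\beta\to\infty$, $\int_0^Ta^\beta_t\,dt\downarrow0$ a.s.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $b^\beta=\sup_i(-h^i-\beta|Z^i|^2)\ge0$. Fix $c>0$ and let $G$ be the event that $\int_0^Tb^\beta_t\,dt>2c$ for all $\beta$. Given $\beta$, choose $m$ so large that $b=\max_{i\le m}(-h^i-\beta|Z^i|^2)$ satisfies
\[
P\Big(G\cap\Big\{\int_0^Tb_t\,dt\le2c\Big\}\Big)\le1/\beta .
\]
Pasting the maximizers gives $(Z,h)\in\cS$ with $-h=b+\beta|Z|^2$. So $X=A+\int Z\,dB$ belongs to $\cL$, where $A=\int(b+\beta|Z|^2)\,dt$ is nondecreasing.

Let $\tau$ reduce $X$, with $P(\tau<T)\le1/\beta$. Let $X^\beta$ be $X$ stopped at $\theta=\tau\wedge\inf\{t:A_t\ge2c\}$. Its martingale part has second moment at most $2c/\beta$, and $P(G\cap\{A_\theta<2c\})\le2/\beta$. Lemma \ref{nfl}, applied as $\beta\to\infty$, gives $P(G)=0$.
\end{proof}

\begin{lem}\label{dense}
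For a.e.\ $(t,\omega)$, the set $\{Z^i_t(\omega):i\ge1\}$ is dense in $\R^d$.
\end{lem}

\begin{proof}
Fix $z\in\mathbb Q^d$ and put $\delta_t=\inf_i|Z^i_t-z|$. Fix $\beta$ and let $\rho=T\wedge\inf\{t:\int_0^ta^\beta_s\,ds>1\}$, so that $\int_0^\rho a^\beta_t\,dt\le1$. For $0<\eps\le1/(16\beta)$ define $\sigma_0=0$ and
\[
\sigma_k=\rho\wedge\inf\{t\ge\sigma_{k-1}:|z(B_t-B_{\sigma_{k-1}})|\ge\eps\}.
\]
Let $Y$ be the $\cE$-martingale with terminal value $z(B_{\sigma_k}-B_{\sigma_{k-1}})$, and let $(Z,h)$ be its coefficients. Then $|Y|\le\eps$. By Lemma \ref{sel},
\[
\delta\le|Z-z|,\qquad |h|\le a^\beta+2\beta|z|^2+2\beta|Z-z|^2 .
\]
On $[\sigma_{k-1},\sigma_k]$ the process $D_t=Y_t-z(B_t-B_{\sigma_{k-1}})$ satisfies $|D|\le2\eps$, and $D_{\sigma_k}=0$.

Let $\theta$ be a stopping time in this interval for which $\int_{\sigma_{k-1}}^\theta|Z_t|^2dt$ is bounded. It\^o's formula for $D^2$ gives
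\[
E\int_{\sigma_{k-1}}^\theta|Z_t-z|^2dt\le ED_\theta^2+4\eps E\int_{\sigma_{k-1}}^\theta|h_t|\,dt .
\]
Insert the bound on $h$, use $8\eps\beta\le1/2$, and let $\theta\uparrow\sigma_k$. This yields
\[
E\int_{\sigma_{k-1}}^{\sigma_k}\delta_t^2\,dt\le8\eps E\int_{\sigma_{k-1}}^{\sigma_k}(a^\beta_t+2\beta|z|^2)\,dt .
\]
Summing over $k$ gives $E\int_0^\rho\delta_t^2\,dt\le8\eps(1+2\beta|z|^2T)$. As $\eps$ is arbitrary, $\delta=0$ a.e.\ on $[0,\rho]$. Finally, $P(\rho=T)\to1$ as $\beta\to\infty$, by Lemma \ref{quad}.
\end{proof}

We can now describe all local $\cE$-martingales, with no hypothesis beyond relevance.

\begin{thm}\label{incl}
Let $\cE$ be a relevant optional $\cF$-expectation. There are measurable real functions $g_-(t,\omega,z)\le g_+(t,\omega,z)$ such that $\cL$ is exactly the set of It\^o processes with
\begin{equation}\label{inclusion}
g_-(t,Z_t)\le h_t\le g_+(t,Z_t)\quad\text{a.e.}
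\end{equation}
In the variable $z$, $g_-$ is lower semicontinuous and $g_+$ is upper semicontinuous. Both vanish at $z=0$, and both satisfy
\begin{equation}\label{growth}
\lim_{\beta\to\infty}\int_0^T\sup_{z\in\R^d}\big(|g_\pm(t,z)|-\beta|z|^2\big)\,dt=0\quad\text{a.s.}
\end{equation}
If $\cE$ is quadratic, then a.e.\ $g_1\le g_-\le g_+\le g_2$ for all $z$.
\end{thm}

\begin{proof}
By Lemmas \ref{quad} and \ref{dense}, for a.e.\ $(t,\omega)$ all the sections $\{h:(z,h)\in\Gamma(t,\omega)\}$ are nonempty and compact, and they are bounded locally uniformly in $z$. Let $g_-(t,z)$ and $g_+(t,z)$ be the minimum and maximum of the section, and put $g_\pm=0$ on the exceptional null set. Semicontinuity holds because $\Gamma$ is closed. Measurability follows from
\[
g_+(t,z)=\lim_n\,\sup\{h^i_t:|Z^i_t-z|<1/n\}
\]
and the analogous formula for $g_-$. Lemma \ref{quad} gives \eqref{growth}. By Lemma \ref{sel}, every element of $\cS$ satisfies \eqref{inclusion}.

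Conversely, let $(Z,h)$ be admissible and satisfy \eqref{inclusion}. Put $h^\pm_t=g_\pm(t,Z_t)$. The pairs $(Z,h^\pm)$ are admissible by \eqref{growth}, so they belong to $\cS$. Write $h=\lambda h^++(1-\lambda)h^-$, with $\lambda$ predictable and $0\le\lambda\le1$. Let $H_n$ be the set on which the fractional part of $nt$ is less than $\lambda_t$.

For each $\omega$, $\one_{H_n}\to\lambda$ weakly$^*$ in $L^\infty[0,T]$. This is clear when $\lambda$ takes finitely many values, and follows in general by approximating $\lambda$ from above and below. Hence the primitives of $\one_{H_n}h^++\one_{H_n^c}h^-$, which are equicontinuous, converge uniformly to that of $h$. Theorem \ref{ito}(i) and Proposition \ref{closed} give $(Z,h)\in\cS$.

Since $g_-(t,0)\le0\le g_+(t,0)$, the processes $-\int g_\pm(t,0)\,dt$ are monotone elements of $\cL$. By Theorem \ref{ito}(ii), $g_\pm(t,0)=0$ a.e.

Finally, let $\cE$ be quadratic, and suppose that $H=\{h^i>g_2(t,Z^i),\ |Z^i|+|h^i|\le k\}$ is not null for some $i,k$. Stop the process with coefficients $\one_H(Z^i,h^i)$ at a reducing time $\tau$ such that $H\cap[0,\tau]$ is not null. We obtain an $\cE$-martingale $X$ for which (Q3) gives $X_0>\cE^{g_2}_0[X_T]\ge\cE_0[X_T]=X_0$, which is absurd. So $h^i\le g_2(t,Z^i)$ for all $i$, and $g_+\le g_2$ by continuity of $g_2$. The lower bound is symmetric.
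\end{proof}

Consider the following condition, which says that no $\cE$-martingale yields an increasing profit over another.
\begin{itemize}
\item[\bf(N)] If $Y,Y'$ are $\cE$-martingales and $Y-Y'$ is nondecreasing, then $Y-Y'$ is constant.
\end{itemize}
This brings us to the main theorem.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] Every strictly monotone optional $\cF$-expectation has a generator.
\item[(ii)] A relevant optional $\cF$-expectation, in particular a quadratic one, has a generator if and only if it satisfies {\rm(N)}.
\end{itemize}
When a generator exists in these cases, there is one, $g(t,\omega,z)$, that does not depend on $y$, and it is unique up to a null set of $(t,\omega)$. It is continuous in $z$, vanishes at $z=0$, satisfies \eqref{growth}, and lies between $g_1$ and $g_2$ if $\cE$ is quadratic. The local $\cE$-martingales are exactly the It\^o processes with $h_t=g(t,Z_t)$. In particular, $\cE_t[\xi]$ solves \eqref{bsde} for every $\xi\in L^\infty$.
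\end{thm}

\begin{proof}
We first prove (ii). If $Y-Y'$ is nondecreasing then $Z=Z'$, so Lemma \ref{nec} shows that (N) is necessary.

Assume (N). If $\{g_-<g_+\}$ had a non-null projection on $[0,T]\times\Omega$, there would be a bounded predictable $Z$ with $g_-(t,Z_t)<g_+(t,Z_t)$ on a non-null set. The processes
\[
Y^\pm=\int Z\,dB-\int g_\pm(t,Z_t)\,dt
\]
belong to $\cL$, and $Y^--Y^+$ is nondecreasing and not constant. Stopping at a common reducing time $\tau$ with $P(\tau<T)$ small contradicts (N). Hence $g_-=g_+=:g$ outside a null set of $(t,\omega)$. By Theorem \ref{incl}, $g$ is a generator with the stated properties.

Let $g'(t,\omega,z)$ be another generator. For bounded predictable $Z$, the process with coefficients $(Z,g(t,Z))$ belongs to $\cL$. Stopping it at reducing times shows that $g'(t,Z_t)=g(t,Z_t)$ a.e. By measurable selection, $\{g'\ne g\}$ has a null projection.

For (i), it remains to check that strict monotonicity implies (N). If $D=Y-Y'$ is nondecreasing, then $Y_T\ge Y'_T+D_0$, and $\cE_0$ takes the value $Y_0$ on both sides. Hence $D_T=D_0$.
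\end{proof}

\begin{rem}\label{unb}
The representation extends to unbounded terminal values. Suppose that $\cE$ is defined on a larger domain, and that $Y_t=\cE_t[\xi]$ is continuous and satisfies $\cE_t[Y_\tau]=Y_{t\wedge\tau}$ for $\tau\in\cT$. Stopping when $|Y|$ reaches $n$ shows that $Y\in\cL$. So $Y$ solves \eqref{bsde} with the same $g$.
\end{rem}

If $g$ is standard, then $\cE=\cE^g$ by (Q2). Example \ref{exC} shows that uniqueness for \eqref{bsde} cannot be added to Theorem \ref{main}, even for deterministic $g$. It does hold in the stationary case.

\begin{thm}\label{uniq}
Let $\cE$ be a strictly monotone optional $\cF$-expectation whose generator $g=g(z)$ does not depend on $(t,\omega)$. Then, for every $\xi\in L^\infty$, $\cE_t[\xi]$ is the only bounded solution of \eqref{bsde}.
\end{thm}

\begin{proof}
By \eqref{growth}, $|g(z)|\le C(1+|z|^2)$. For $0<a<b$, a \emph{passage from $a$ to $b$} consists of $\tau\in\cT$ and predictable $Z,Z'$, a.s.\ square integrable on $[0,\tau]$, such that
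\[
V_t=a+\int_0^t(Z_s-Z'_s)\,dB_s-\int_0^t\big(g(Z_s)-g(Z'_s)\big)\,ds
\]
is nonnegative on $[0,\tau]$ and $V_\tau=b$. Its \emph{cost} is $E[\tau+\int_0^\tau|Z'_s|^2ds]$. Let $\kappa(a,b)\in[0,\infty]$ be the infimum of the costs.

A passage is a functional of $B$, so it can be driven by any other Brownian motion. Given a stopping time $\sigma\le\tau$, freeze the path up to $\sigma$ and regard the rest of the passage as a functional of $B_{\sigma+\cdot}-B_\sigma$. Since $g$ depends only on $z$, the strong Markov property shows that for almost every frozen path this is a passage from $V_\sigma$ to $b$. Its cost is the conditional expectation of the remaining cost. Cutting at the first visit to an intermediate level therefore gives
\begin{equation}\label{super}
\kappa(a,c)\ge\kappa(a,b)+\kappa(b,c),\qquad 0<a<b<c .
\end{equation}

Suppose that $Y\ne Y'$ are bounded solutions with the same terminal value. We may assume that $c=\|\sup_t(Y'_t-Y_t)\|_\infty>0$. The process $c+Y-Y'$ is nonnegative, ends at $c$, and visits each level $a\in(0,c)$ with positive probability. Freezing the path at the first such visit and using (Q1), we get
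\[
\kappa(a,c)\le T+\|Z'\|^2_{BMO}<\infty .
\]
By \eqref{super}, $\kappa(\cdot,c)$ is monotone, so it has a finite limit at $0$. Again by \eqref{super}, $\sup_{a<b}\kappa(a,b)\to0$ as $b\downarrow0$.

Put $\delta_n=2^{-n}T$ for $n\ge1$. Choose $a_n\downarrow0$ and passages $(\tau_n,Z^n,Z'^n)$ from $a_{n+1}$ to $a_n$ of cost at most $2^{-n-1}\delta_n$. Run the $n$th passage on the interval $I_n=(\delta_n,\delta_n+\tau_n\wedge\delta_n]$, driven by $B_{\delta_n+\cdot}-B_{\delta_n}$. These intervals are disjoint, and $I_{n+1}$ precedes $I_n$. By Markov's inequality, the event $G=\bigcap_n\{\tau_n\le\delta_n\}$ has probability at least $1/2$.

Let $\zeta'$ equal $Z'^n$ on $I_n$ for each $n$, and $0$ elsewhere. The costs are summable, so $E\int_0^T|\zeta'_t|^2dt<\infty$. For $N\ge1$, obtain $\zeta^N$ from $\zeta'$ as follows: for each $n\le N$, use $Z^n$ instead of $Z'^n$ on $I_n$ if the event $\bigcap_{n<m\le N}\{\tau_m\le\delta_m\}\in\cF_{\delta_n}$ occurs. By Theorem \ref{main}, the processes
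\[
U'=\int\zeta'\,dB-\int g(\zeta')\,dt,\qquad U^N=a_{N+1}+\int\zeta^N\,dB-\int g(\zeta^N)\,dt
\]
belong to $\cL$. By construction $U^N\ge U'$ at all times, and $U^N_T=U'_T+a_1$ on $G$.

Take $\theta\in\cT$ reducing all these countably many processes, with $P(\theta<T)\le1/4$. The event $A=G\cap\{\theta=T\}$ has positive probability. By strict monotonicity,
\[
a_{N+1}=\cE_0[U^N_\theta]\ge\cE_0[U'_\theta+a_1\one_A]>\cE_0[U'_\theta]=0 .
\]
The quantity $\cE_0[U'_\theta+a_1\one_A]$ does not depend on $N$, while $a_{N+1}\to0$. This is a contradiction.
\end{proof}

We close by returning to the setting of \cite{HMPY}. By Remark \ref{os} and \cite[Theorem 4.3, Proposition 5.1]{HMPY}, the three domination conditions imply the standing hypotheses of the next corollary. It therefore contains \cite[Theorem 6.3]{HMPY}.

\begin{cor}\label{cor}
Let $\cE$ be a translation invariant regular quadratic $\cF$-expectation in the sense of \cite{HMPY}, strictly monotone on $L^\infty$. Assume that the processes $\cE_t[\xi+zB_u]$, for $\xi\in L^\infty$, $z\in\R^d$ and $u\le T$, have continuous versions obeying the optional sampling theorem.
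\begin{itemize}
\item[(i)] $\cE$ has a generator $g(t,\omega,z)$, continuous in $z$, with $g_1\le g\le g_2$.
\item[(ii)] Under {\rm(H5)} and {\rm(H6)}, $g$ is deterministic and $\int_s^ug(t,z)\,dt=\cE_0[z(B_u-B_s)]$.
\item[(iii)] If in addition $\cE_0[z(B_u-B_s)]$ depends only on $z$ and $u-s$, or if \eqref{H4} holds, then $\cE_t[\xi]$ is the unique bounded solution of \eqref{bsde} for every $\xi\in L^\infty$. Under \eqref{H4}, $g$ is standard.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Remark \ref{os} and Theorem \ref{main}. By Remark \ref{unb}, $\cE_s[zB_u]$ solves \eqref{bsde}. By \eqref{H56} it differs from $zB_s$ on $[0,u]$ by a deterministic semimartingale, which has finite variation. So $Z=z$ on $[0,u]$. This gives the formula in (ii), and continuity in $z$ gives a deterministic version of $g$.

In the first case of (iii), the formula shows that $g$ does not depend on $t$, and Theorem \ref{uniq} applies. In the second, the formula and \eqref{H4} give $|g(t,z)-g(t,z')|\le\mu(1+|z|+|z'|)|z-z'|$, and (Q2) applies.
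\end{proof}

\end{document}
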